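\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\II}{\mathbb I}
\newcommand{\KK}{\mathcal K}
\newcommand{\kk}{\mathbf k}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ob}{\mathrm{Ob}}

\title[The equivariant coarse Baum--Connes conjecture]{The equivariant coarse Baum--Connes conjecture for groups satisfying the Baum--Connes conjecture with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable group $\Gamma$ act properly and isometrically, with stabilizers of bounded order, on a metric space $X$ with bounded geometry. Assume that $\Gamma$ satisfies the Baum--Connes conjecture with coefficients and that $X/\Gamma$ satisfies the coarse Baum--Connes conjecture with coefficients. We deduce the equivariant coarse Baum--Connes conjecture for $(X,\Gamma)$ in three cases: the action has controlled distortion; $\Gamma$ is equationally Noetherian and the orbits have property A uniformly; or $\Gamma$ is a finitely generated linear group, with no further condition on the orbits. In the first case we also determine exactly which groups can occur. The main new step is a permanence theorem for the Baum--Connes conjecture under certain limits of marked groups.
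\end{abstract}

\maketitle

\section{Introduction}

A countable group $\Gamma$ satisfies the \emph{Baum--Connes conjecture with coefficients} \cite{BCH} if the assembly map $K^{\rm top}_*(\Gamma;A)\to K_*(A\rtimes_r\Gamma)$ is bijective for every $\Gamma$-$C^*$-algebra $A$. This is so for a-T-menable groups \cite{HK} and for hyperbolic groups \cite{La}, but not for all groups \cite{HLS}.

A metric space $Y$ with bounded geometry has a coarse groupoid $G(Y)$ \cite{STY}. Following Tu \cite{Tu12}, we say that $Y$ satisfies the \emph{coarse Baum--Connes conjecture with coefficients} if the assembly map of $G(Y)$ is bijective for all coefficients. Spaces that embed coarsely into Hilbert space have this property \cite{Yu,STY}. So does the underlying metric space of every group satisfying the Baum--Connes conjecture with coefficients. This includes the non-embeddable groups of Arzhantseva and Tessera \cite{AT}.

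By a \emph{$\Gamma$-space} we mean a discrete metric space $X$ with bounded geometry, together with a proper isometric action of $\Gamma$. The equivariant coarse Baum--Connes conjecture for $(X,\Gamma)$ predicts that the index map
$$\Ind^\Gamma:\lim_{d\to\infty}K_*^\Gamma(P_d(X))\longrightarrow K_*(C^*(X)^\Gamma)$$
is bijective. For cocompact actions this is the Baum--Connes conjecture for $\Gamma$, and for the trivial group it is the coarse Baum--Connes conjecture for $X$.

Injectivity was proved by Shan \cite{Sh} for torsion-free groups acting on Hadamard manifolds. Fu, Wang and Yu \cite{FWY} proved it when $\Gamma$ and $X/\Gamma$ are coarsely embeddable and the action has bounded distortion, and Guo \cite{Guo} proved it for free actions on coarsely embeddable spaces. Bijectivity was proved by Fu and Wang \cite{FW} when $X$ has an equivariant coarse embedding into Hilbert space. Deng, Fu and Wang \cite{DFW} proved it when $\Gamma$ is amenable, $X/\Gamma$ is coarsely embeddable and the orbits are uniformly equivariantly coarsely equivalent. Fu and Zhang \cite{FZ} extended that theorem to a-T-menable groups acting with controlled distortion.

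In each of these isomorphism theorems $\Gamma$ is a-T-menable. It is natural to ask instead whether the equivariant conjecture follows from the conjectures for $\Gamma$ and for $X/\Gamma$, however these were obtained. Our main result gives a positive answer in three situations. The conditions on the orbits are explained in Definition \ref{orbits}.

\begin{thm}\label{main}
Let $X$ be a $\Gamma$-space whose point stabilizers have bounded order. Assume that $\Gamma$ satisfies the Baum--Connes conjecture with coefficients, and that $X/\Gamma$ satisfies the coarse Baum--Connes conjecture with coefficients. Then $\Ind^\Gamma$ is an isomorphism in each of the following cases:
\begin{enumerate}[(a)]
\item the action has controlled distortion up to automorphisms;
\item $\Gamma$ is equationally Noetherian and the orbits have property A uniformly;
\item $\Gamma$ is a subgroup of $\GL_n(\mathcal R)$ for a finitely generated integral domain $\mathcal R$, for instance a finitely generated linear group.
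\end{enumerate}
\end{thm}

The bound on the stabilizers is automatic in case (a). By Selberg's lemma it is also automatic in case (c) in characteristic zero. Case (a) contains \cite[Theorem 1.1]{DFW} and \cite[Theorem 1.1]{FZ}. It also covers the action of a normal subgroup on the ambient group, the example that motivated \cite{DFW}.

Case (c) gives the conjecture for \emph{every} $\Gamma$-space with coarsely embeddable quotient when $\Gamma$ is, for example, $\mathbb Z^2\rtimes\SL_2(\mathbb Z)$, a braid group, or a subgroup of a finite product of cocompact lattices in linear simple Lie groups of rank one; see \cite{CE,OO,Kr,Sch,La}.

Under the geometric hypotheses of \cite{DFW} we find the exact replacement for amenability. We write $\KK$ for the compact operators on $\ell^2(\mathbb N)$.

\begin{thm}\label{exact}
For a countable group $\Gamma$ the following are equivalent.
\begin{enumerate}[(1)]
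\item $\Ind^\Gamma$ is an isomorphism for every $\Gamma$-space whose orbits are uniformly equivariantly coarsely equivalent and whose quotient embeds coarsely into Hilbert space.
\item The assembly map of $\Gamma$ is an isomorphism for the single coefficient algebra $\ell^\infty(\mathbb N,\KK)$, with the trivial action.
\item $\Ind^\Gamma$ is an isomorphism for every $\Gamma$-space that has controlled distortion up to automorphisms and whose quotient satisfies the coarse Baum--Connes conjecture with coefficients.
\end{enumerate}
\end{thm}

For injectivity, no form of the Baum--Connes conjecture has to be assumed for $\Gamma$.

\begin{thm}\label{inj}
Let $X$ be a $\Gamma$-space whose point stabilizers have bounded order, and assume that $X/\Gamma$ satisfies the coarse Baum--Connes conjecture with coefficients. If the orbits have property A uniformly, or if $\Gamma$ is as in Theorem \ref{main}(c), then $\Ind^\Gamma$ is split injective.
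\end{thm}

The conditions (a)--(c) cannot simply be omitted. In Example \ref{counter} the amenable linear group $\SL_3(\overline{\mathbb F}_p)$ acts freely, the quotient is a subset of $\mathbb R$, and $\Ind^\Gamma$ is not onto. Three questions remain open here: whether the Noetherian condition in (b) is needed, whether (c) extends to all countable linear groups in characteristic zero, and whether Theorem \ref{exact}(2) follows from the conjecture without coefficients.

The difficulty in (b) and (c) is that distorted orbits converge to \emph{limit groups}, which need not embed in $\Gamma$. To reduce the problem to these groups we use Guo's groupoid \cite{Guo}. The reduction adapts the extension theorems of Chabert--Echterhoff \cite{CE} and Oyono-Oyono \cite{OO}, B\"onicke's treatment of group bundles \cite{Bo}, and Higson's use of spaces of measures \cite{Hi}. The main new step is Theorem \ref{limit}, which derives the conjecture for a limit group from the conjecture for $\Gamma$. For (c) we also need linear groups to be uniformly exact. This notion is due to Ozawa \cite{Oz}, who proved it for free groups using $\Lambda$-trees. We know of no published proof for linear groups, so we include one; its use of valuations follows \cite{GHW}.

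Section 2 collects the background. Section 3 contains the reduction to limit groups, and Section 4 treats these groups. The three theorems and the counterexample are established in Section 5.

\section{The equivariant coarse Baum--Connes conjecture}

In this section we fix notation and state the results that we take from the literature. For Rips complexes, equivariant Roe algebras and the index map we refer to \cite{DFW,WY}.

\subsection{Conditions on the orbits}
Let $X$ be a $\Gamma$-space. We give $Y=X/\Gamma$ the quotient metric, which has bounded geometry. Choose a point $x_y$ in each orbit $y\in Y$, and put
$$|\gamma|_y=d(x_y,\gamma x_y),\qquad B_y(R)=\{\gamma\in\Gamma:|\gamma|_y\le R\}.$$

\begin{defn}\label{orbits}
(1) The action has \emph{controlled distortion up to automorphisms} if the points $x_y$ and automorphisms $\alpha_y$ of $\Gamma$ can be chosen so that $\sup_y|\alpha_y(\gamma)|_y<\infty$ for each $\gamma$, and $\bigcup_y\alpha_y^{-1}(B_y(R))$ is finite for each $R$.

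(2) The orbits have \emph{property A uniformly} if for all $R,\varepsilon>0$ there are $R'>0$ and probability measures $\xi_x$ on $\Gamma x\cap B(x,R')$, for $x\in X$, such that $\|\xi_x-\xi_{x'}\|_1<\varepsilon$ whenever $x'\in\Gamma x$ and $d(x,x')\le R$.
\end{defn}

With $\alpha_y=\mathrm{id}$, condition (1) is the controlled distortion of \cite{FZ}. It is shown there that it follows from the orbit hypothesis of \cite{DFW}. If $\Gamma$ is a normal subgroup of a group $X$ with a proper left-invariant metric, then (1) holds with $\alpha_y(\gamma)=x_y\gamma x_y^{-1}$.

Suppose that the stabilizers have bounded order. Give $X'=\Gamma\times Y$ the metric in which distinct points $(g,y)$ and $(g',y')$ are at distance $1+d(gx_y,g'x_{y'})$. Then $X'$ is a free $\Gamma$-space, and $(g,y)\mapsto gx_y$ is an equivariant coarse equivalence. The induced map $P_{d+1}(X')\to P_d(X)$ is a proper equivariant homotopy equivalence, with an inverse that sends each vertex to the barycentre of its fibre. So $X$ and $X'$ have the same index map, and all our hypotheses pass to $X'$.

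\emph{From now on the action is free.} Putting $\eta_y(g)(t)=\xi_{g^{-1}x_y}(g^{-1}tx_y)$, we see that condition (2) asks for maps $\eta_y:\Gamma\to\Prob(B_y(R'))$ with
\begin{equation}\label{A}
\|\eta_y(sg)-s\eta_y(g)\|_1<\varepsilon\qquad(y\in Y,\ g\in\Gamma,\ s\in B_y(R)).
\end{equation}

\subsection{The equivariant coarse groupoid}
Let $\Delta_R\subset X\times X$ be the set of pairs at distance at most $R$. Guo's groupoid is
$$\GG=\bigcup_{R>0}\overline{\Delta_R/\Gamma}\subset\beta\big((X\times X)/\Gamma\big).$$
It is ample, Hausdorff and $\sigma$-compact, and its unit space is $\beta Y$. It acts on $\beta X$ by extending the rule $[x,x']\cdot x'=x$.

There is a continuous homomorphism $p:\GG\to\HH$, where $\HH=G(Y)$. It is onto by the definition of the quotient metric. Since $\HH$ is principal, the kernel $\II$ of $p$ is the isotropy bundle of $\GG$, and it is clopen. Via $\gamma\mapsto[x_y,\gamma x_y]$, its fibre at $\omega\in\beta Y$ is the \emph{limit group}
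$$L_\omega=\{(\gamma_y)\in\Gamma^Y/\omega:\ \lim\nolimits_\omega|\gamma_y|_y<\infty\}.$$
This subgroup of the ultrapower is countable, by bounded geometry. If $\omega\in Y$, it is $\Gamma$.

\begin{thm}[{\cite[Theorem 1.1]{Guo}}]\label{guo}
For a free $\Gamma$-space $X$, the map $\Ind^\Gamma$ is isomorphic to the assembly map of $\GG$ with coefficients in $\ell^\infty(X,\KK)^\Gamma=\ell^\infty(Y,\KK)$.
\end{thm}

Note that $\II$ acts trivially on this algebra.

As in \cite[Lemma 3.3]{STY}, we pass to second countable models. Cover $\GG$ by countably many compact open bisections, each of which either lies in $\II$ or has disjoint source and range. Close this family under products, inverses and Boolean operations. Stone duality gives a second countable ample Hausdorff groupoid $G$, with compact unit space, such that $\GG=G\ltimes\beta Y$. By the choice of the cover, the isotropy bundle $I$ of $G$ is clopen and $H=G/I$ is principal, with $\II=I\ltimes\beta Y$ and $\HH=H\ltimes\beta Y$.

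By \cite[Lemma 4.1]{STY}, if a groupoid $G$ acts on a compact space $W$, then $G\ltimes W$ and $G$ have the same assembly map for every $G\ltimes W$-algebra. We use this identification freely.

\subsection{Obstruction groups}
Here $G$ is any second countable ample Hausdorff groupoid with compact unit space, for instance a countable group. Tensor products of $G$-algebras are maximal and balanced over the unit space. Coefficient algebras need not be separable: both sides of the assembly map are direct limits over separable invariant subalgebras.

By Meyer--Nest \cite{MN} for groups and B\"onicke--Proietti \cite{BP} for groupoids, $KK^G$ contains an exact triangle
$$P_G\to C(G^{(0)})\to N_G\to P_G[1],$$
in which $P_G$ lies in the localizing subcategory generated by the proper algebras and $N_G$ restricts to zero on every proper open subgroupoid. These properties determine the triangle up to isomorphism. We put
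$$\Ob_*(G;A)=K_*\big((A\otimes N_G)\rtimes_rG\big).$$

\begin{prop}\label{tools}
Let $A$ be a $G$-algebra.
\begin{enumerate}[(1)]
\item The assembly map of $G$ with coefficients in $A$ is bijective if and only if $\Ob_*(G;A)=0$.
\item If $G'$ is a clopen subgroupoid or an isotropy group of $G$, then $N_G$ restricts to $N_{G'}$.
\item If $K_*(A|_{K^{(0)}}\rtimes K)=0$ for all compact open subgroupoids $K$, then $K_*^{\rm top}(G;A)=0$.
\item If $G$ acts amenably on a compact space $W$ and $A$ is a $G\ltimes W$-algebra, then $\Ob_*(G;A)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that $A$ is separable and $W$ is metrizable. By \cite{MN,BP}, the assembly map is the map induced by $A\otimes P_G\to A$ on reduced crossed products, which gives (1). Part (3) is the going-down principle \cite{Bo}, and (4) is Tu's theorem \cite{Tu99}.

Part (2) follows from the uniqueness of the triangle. Indeed, proper algebras restrict to proper algebras, and every finite subgroup of an isotropy group lies in a compact open subgroupoid.

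The general case follows by taking direct limits, using a countable exhaustion argument. In (1), the separable subalgebras $A_i$ for which $A_i\otimes N_G\to A\otimes N_G$ is injective are cofinal. In (3), so are those that satisfy the hypothesis, since there are only countably many $K$. In (4), we replace $W$ by an amenable metrizable quotient.
\end{proof}

\section{Reduction to the limit groups}

In this section we first remove the quotient space and then pass to the fibres of the isotropy bundle. The groupoids $G$, $H$ and $I$ are those of Section 2.2.

\subsection{Removing the quotient space}

\begin{prop}\label{quot}
Assume that $Y$ satisfies the coarse Baum--Connes conjecture with coefficients, and let $A$ be a $\GG$-algebra. If $\Ob_*(I;A)=0$, then $\Ob_*(G;A)=0$.
\end{prop}

\begin{proof}
The algebra $B=A\otimes N_G$ is a $\GG$-algebra, and $K_*(B\rtimes_r\II)=0$ by Proposition \ref{tools}(2). We must show that $K_*(B\rtimes_r\GG)=0$.

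Let $\GG$ act on the space $\HH$ by left multiplication through $p$, and let $\HH$ act on it by right multiplication. Let $r^*B$ be the pull-back of $B$ along the range map of $\HH$, and put
$$\widetilde B=r^*B\rtimes_r\GG.$$
The source map and the right action make $\widetilde B$ an $\HH$-algebra. Moreover $\widetilde B\rtimes_r\HH$ is the reduced crossed product of $r^*B$ by the two-sided action groupoid $\GG\ltimes\HH\rtimes\HH$. Indeed, both are completions of the same algebra with a faithful conditional expectation onto $r^*B$.

Since $p$ is onto, the clopen set $\beta Y\subset\HH$ meets every $\GG$-orbit. The restriction of $\GG\ltimes\HH$ to this set is $\II$, and the restriction of $\GG\ltimes\HH\rtimes\HH$ is $\GG$. Its characteristic function therefore cuts out full corners
$$B\rtimes_r\II\subset\widetilde B,\qquad B\rtimes_r\GG\subset\widetilde B\rtimes_r\HH.$$
In particular $K_*(\widetilde B)=0$.

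A compact open subgroupoid of the principal ample groupoid $H$ is a finite disjoint union of products of a finite pair groupoid with a clopen set. The corresponding crossed product of $\widetilde B$ is thus a finite sum of matrix algebras over direct summands of $\widetilde B$, and has zero $K$-theory. Proposition \ref{tools}(3) gives $K^{\rm top}_*(H;\widetilde B)=0$. By the hypothesis on $Y$ we obtain $K_*(\widetilde B\rtimes_r\HH)=0$, as required.
\end{proof}

\subsection{Passing to the fibres}

\begin{prop}\label{fibres}
Assume that the orbits have property A uniformly, and let $A$ be a $\GG$-algebra.
\begin{enumerate}[(1)]
\item If $Y$ satisfies the coarse Baum--Connes conjecture with coefficients, then the assembly map of $\GG$ with coefficients in $A$ is split injective.
\item If every $L_\omega$ satisfies the Baum--Connes conjecture with coefficients, then $\Ob_*(I;A)=0$.
\end{enumerate}
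\end{prop}

\begin{proof}
Let $\Omega$ be the compact space of probability measures on $\beta X$ that are carried by a single fibre of $\beta X\to\beta Y$. The fibres $\Omega_\omega$ are convex, and $\GG$ acts affinely on them.

Regard the maps in \eqref{A} as functions of $g^{-1}x_y\in X$. They extend continuously to $\beta X$ and then, by integration, to $\Omega$. The inequalities \eqref{A} persist with $\le$ in place of $<$. Hence $\II$ acts amenably on $\Omega$. For a $\GG$-algebra $B$ we write $B_\Omega=B\otimes_{C(\beta Y)}C(\Omega)$.

(1) By Propositions \ref{tools}(4) and \ref{quot}, the assembly map of $G$ with coefficients in $A_\Omega$ is bijective.

The points $x_y$ define a continuous section of $\Omega\to\beta Y$. Given a compact open subgroupoid $K\subset G$, average this section over $K$ and contract the fibres linearly onto it. This shows that $A\to A_\Omega$ is a $K$-equivariant homotopy equivalence over $K^{(0)}$. By Proposition \ref{tools}(3), applied to the mapping cone, the map $K^{\rm top}_*(G;A)\to K^{\rm top}_*(G;A_\Omega)$ is bijective.

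Thus $K^{\rm top}_*(G;A)\to K_*(A_\Omega\rtimes_rG)$ is an isomorphism, and it factors through the assembly map for $A$.

(2) Put $B=A\otimes N_G$. The inclusion $B\rtimes_r\II\subset B_\Omega\rtimes_r\II$ is an embedding of $C(\beta Y)$-algebras. It is isometric on fibres, because the norm of $b$ in the fibre at $\omega$ is $\inf\|1_Ub\|$, taken over clopen sets $U\ni\omega$.

By amenability, the larger algebra is a full crossed product. So its fibre at $\omega$ is the full crossed product of $B_\omega\otimes C(\Omega_\omega)$ by $L_\omega$, which again equals the reduced one. It follows that the fibre of $B\rtimes_r\II$ at $\omega$ is $B_\omega\rtimes_rL_\omega$. Its $K$-theory is $\Ob_*(L_\omega;A_\omega)=0$.

This fibre is the direct limit of the summands $1_U(B\rtimes_r\II)$. By continuity of $K$-theory, every class in $K_*(B\rtimes_r\II)$ vanishes over some clopen neighbourhood of each $\omega$. By compactness it vanishes over each member of a finite clopen partition, so it is zero.
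\end{proof}

\section{The Baum--Connes conjecture for limit groups}

In this section we verify the hypotheses of Proposition \ref{fibres} in cases (b) and (c) of Theorem \ref{main}.

\subsection{A permanence theorem}

In the next result, nothing is assumed about the Baum--Connes conjecture for the kernels of the homomorphisms.

\begin{thm}\label{limit}
Let $\Lambda$ be a countable group. Let $\varphi_m:\Lambda\to\Gamma_m$, for $m\in\mathbb N$, be homomorphisms to countable groups that satisfy the Baum--Connes conjecture with coefficients. Suppose that for every finite $S\subset\Lambda$ and every $\varepsilon>0$ there is a finite $T\subset\Lambda$ such that, for all large $m$, some map $\zeta_m:\Gamma_m\to\Prob(T)$ satisfies
\begin{equation}\label{zeta}
\|\zeta_m(\varphi_m(s)g)-s\zeta_m(g)\|_1<\varepsilon\qquad(s\in S,\ g\in\Gamma_m).
\end{equation}
Then $\Lambda$ satisfies the Baum--Connes conjecture with coefficients.
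\end{thm}

\begin{proof}
Let $Z_m$ be the compact convex space of probability measures on $\beta\Gamma_m$. The group $\Lambda$ acts on it through $\varphi_m$. Fix a $\Lambda$-algebra $A$ and put $N=A\otimes N_\Lambda$. Consider the maps
$$\iota_m:K_*(N\rtimes_r\Lambda)\longrightarrow K_*\big((N\otimes C(Z_m))\rtimes_r\Lambda\big)$$
induced by the units of the algebras $C(Z_m)$. We show that every $\iota_m$ is bijective, and that every class is killed by some $\iota_m$. Together these give $\Ob_*(\Lambda;A)=0$.

\emph{Step 1: $\iota_m$ is bijective.} Let $\Lambda$ act on $\Gamma_m$ by left translation through $\varphi_m$, and put
$$B=(N\otimes C_0(\Gamma_m))\rtimes_r\Lambda.$$
Right translation makes $B$ a $\Gamma_m$-algebra. The group $\Lambda\times\Gamma_m$ acts transitively on $\Gamma_m$, and the stabilizer of $1$ is the graph of $\varphi_m$. Hence, for every commutative $\Gamma_m$-algebra $C$, the characteristic function of $1$ cuts out a full corner
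$$(N\otimes\varphi_m^*C)\rtimes_r\Lambda\ \subset\ (N\otimes C_0(\Gamma_m)\otimes C)\rtimes_r(\Lambda\times\Gamma_m)=(B\otimes C)\rtimes_r\Gamma_m.$$
This is natural in $C$. So $\iota_m$ is identified with the map
$$K_*(B\rtimes_r\Gamma_m)\to K_*\big((B\otimes C(Z_m))\rtimes_r\Gamma_m\big).$$
By convexity, $Z_m$ is equivariantly contractible for every finite subgroup of $\Gamma_m$. Proposition \ref{tools}(3), applied to the mapping cone, shows that $B\to B\otimes C(Z_m)$ induces an isomorphism on $K^{\rm top}_*(\Gamma_m;\,\cdot\,)$. The conjecture for $\Gamma_m$ now implies that $\iota_m$ is bijective.

\emph{Step 2: each class $x$ satisfies $\iota_m(x)=0$ for all large $m$.} Put
$$E=\prod_mC(Z_m),\qquad J=\bigoplus_mC(Z_m),\qquad D=E/J.$$
By integration, $\zeta_m$ extends to a continuous map $Z_m\to\Prob(T)$ that satisfies \eqref{zeta} with $\le$ in place of $<$. Since $T$ does not depend on $m$, these maps define a continuous map from the spectrum of $D$ to $\Prob(T)$, with the same estimate.

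Thus $\Lambda$ acts amenably on the compact spectrum of $D$. In particular $\Lambda$ is exact \cite[Chapter 5]{BO}, so the sequence
$$0\to(N\otimes J)\rtimes_r\Lambda\to(N\otimes E)\rtimes_r\Lambda\to(N\otimes D)\rtimes_r\Lambda\to0$$
is exact. The $K$-theory of the last term is $\Ob_*(\Lambda;A\otimes D)$, which vanishes by Proposition \ref{tools}(4).

The image of $x$ in $K_*((N\otimes E)\rtimes_r\Lambda)$ therefore comes from
$$K_*((N\otimes J)\rtimes_r\Lambda)=\bigoplus_mK_*\big((N\otimes C(Z_m))\rtimes_r\Lambda\big).$$
Projecting to the $m$-th coordinate gives $\iota_m(x)=0$ for all but finitely many $m$.
\end{proof}

Recall that $\Gamma$ is \emph{equationally Noetherian} if every system of equations $w(g_1,\dots,g_k)=1$, given by words in a free group of finite rank $k$, has the same solutions in $\Gamma^k$ as some finite subsystem. Linear groups have this property by Hilbert's basis theorem, and so do hyperbolic groups \cite{RW}.

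\begin{cor}\label{noeth}
Let $\Gamma$ be an equationally Noetherian group that satisfies the Baum--Connes conjecture with coefficients. Assume that its orbits in $X$ have property A uniformly. Then every $L_\omega$ satisfies the Baum--Connes conjecture with coefficients.
\end{cor}

\begin{proof}
By Proposition \ref{tools}(2), $\Ob_*(L_\omega;A)$ is the direct limit of the groups $\Ob_*(\Lambda;A)$ over finitely generated subgroups $\Lambda$. Fix such a $\Lambda$, and choose a representative $(t_y)$ of each $t\in L_\omega$.

Each relation among the generators of $\Lambda$ holds among their $y$-th coordinates for $\omega$-almost all $y$. Since $\Gamma$ is equationally Noetherian, all the relations hold simultaneously for almost all $y$. For these $y$ we obtain homomorphisms $\varphi_y:\Lambda\to\Gamma$, and $(\varphi_y(s))_y$ represents $s$ for every $s\in\Lambda$.

Let $S\subset\Lambda$ be finite and let $\varepsilon>0$. Choose $R$ such that $\varphi_y(S)\subset B_y(R)$ for almost all $y$, and take $R'$ and $\eta_y$ as in \eqref{A}. The ultraproduct $T'$ of the sets $B_y(R')$ is a finite subset of $L_\omega$. For almost all $y$, the map $t\mapsto t_y$ sends $T'$ onto $B_y(R')$, is injective on $T'\cup ST'$, and satisfies $(st)_y=\varphi_y(s)t_y$ for $s\in S$ and $t\in T'$.

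For such $y$ we may view $\eta_y$ as a map $\Gamma\to\Prob(T')$ that satisfies \eqref{zeta}. Push it forward along a fixed $\Lambda$-equivariant map $L_\omega\to\Lambda$. This gives a finite set $T\subset\Lambda$ and maps $\zeta_y:\Gamma\to\Prob(T)$ satisfying \eqref{zeta}, for all $y$ in some set $Y(S,\varepsilon)\in\omega$.

Finally, exhaust $\Lambda$ by increasing finite sets $S_j$ and pick $y_m\in\bigcap_{j\le m}Y(S_j,1/j)$. Theorem \ref{limit} applies to the homomorphisms $\varphi_{y_m}$.
\end{proof}

\subsection{Orbits of linear groups}

The rest of this section proves the following auxiliary result, which says that $\Gamma$ is uniformly exact (cf.\ \cite{Oz}).

\begin{prop}\label{linear}
Let $\Gamma\subset\GL_n(\mathcal R)$, where $\mathcal R$ is a finitely generated integral domain. For all $k$ and $\varepsilon>0$ there is $r$ with the following property. For every symmetric set $S\subset\Gamma$ with $1\in S$ and $|S|\le k$, there is a map $\eta:\Gamma\to\Prob(S^r)$ such that $\|\eta(sg)-s\eta(g)\|_1<\varepsilon$ for all $s\in S$ and $g\in\Gamma$.
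\end{prop}

Taking $S=B_y(R)$ gives \eqref{A} with $R'=rR$. So the orbits in every free $\Gamma$-space have property A uniformly.

Let $F$ be the fraction field of $\mathcal R$, and fix a free ultrafilter $\mathcal U$ on $\mathbb N$. We write ${}^*\Gamma$ and ${}^*F$ for the ultrapowers. Let $\Xi$ be the spectrum of the $C^*$-ultrapower of $\ell^\infty(\Gamma)$. The group ${}^*\Gamma$ acts on $\Xi$ by left translation, and the evaluations at points of ${}^*\Gamma$ are dense in $\Xi$.

Call a countable subgroup $\Lambda\subset{}^*\Gamma$ \emph{good} if it acts amenably on $\Xi$. A subgroup is good if all its finitely generated subgroups are good.

Let $M$ be a standard Borel $\Lambda$-space. By a \emph{kernel} to $M$ we mean a map of the form $\kappa(z)=\sum_{i\ge1}w_i(z)\delta_{f_i(z)}$, with measurable $f_i$ and measurable weights $w_i\ge0$ of sum one. On $\Xi$ we use the Baire sets. Call $M$ \emph{reachable} if, for every probability measure $\mu$ on $\Xi$ and every finite $S\subset\Lambda$,
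$$\inf_\kappa\ \sum_{s\in S}\int_\Xi\|\kappa(sz)-s\kappa(z)\|_1\,d\mu(z)=0.$$
Approximation by continuous maps and the Hahn--Banach theorem show that $\Lambda$ is good if and only if the $\Lambda$-set $\Lambda$ is reachable (cf.\ \cite[Section 5.2]{BO}). We use two rules.

\begin{enumerate}[(R1)]
\item Suppose that $M$ is reachable, and that there are kernels $\kappa_j$ from $\Xi\times M$ to $M'$ with $\|\kappa_j(sz,sq)-s\kappa_j(z,q)\|_1\to0$ for all $s,z,q$. Then $M'$ is reachable. To see this, compose the kernels and use dominated convergence.
\item If a countable $\Lambda$-set $M$ with good stabilizers is reachable, then $\Lambda$ is good. Indeed, on the orbit of $q_0$ write $q=\sigma(q)q_0$, and let maps $\eta_j$ witness the amenability of the action of the stabilizer of $q_0$ on $\Xi$. Then (R1) applies to $\kappa_j(z,q)=\sigma(q)\eta_j(\sigma(q)^{-1}z)$.
\end{enumerate}

\begin{lem}\label{norms}
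Let $\kk$ be a countable field with a nontrivial non-archimedean absolute value, and let $\mathfrak o$ be its valuation ring. Let $\mathcal N$ be the Borel space of ultrametric norms on $\kk^n$ that are equivalent to the maximum norm. Suppose that $\Lambda$ acts linearly on $\kk^n$ and that $\mathcal N$ is reachable. Then $\GL_n(\kk)/\GL_n(\mathfrak o)$ is reachable.
\end{lem}

\begin{proof}
Put $\Sigma=\log|\kk^\times|$. If $\Sigma$ is discrete, send a norm to its unit ball, which is a lattice. We may therefore assume that $\Sigma$ is dense in $\mathbb R$.

Call nonzero vectors $e_i$ \emph{orthogonal} for $\nu$ if $\nu(\sum a_ie_i)=\max|a_i|\nu(e_i)$ for all scalars $a_i$. Let $\mathrm{rk}\,\nu$ be the largest size of an orthogonal family.

\emph{Step 1: raising the rank.} Let $W$ be spanned by an orthogonal family of size $\mathrm{rk}\,\nu$, and put $\nu_W(u)=\inf_{w\in W}\nu(u+w)$. Then $\nu_W(u)<\nu(u)$ for $u\ne0$, since otherwise $u$ would extend the family. For $c>1$ define
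$$\nu^{W,c}=\max(\nu,c\,\nu_W)\in\mathcal N.$$
This norm equals $\nu$ on $W$. If $W\ne\kk^n$, then $\nu_W$ is positive off the closed subspace $W$, so some $u\notin W$ satisfies $\nu(u)\le c\,\nu_W(u)$. Such a vector extends the orthogonal family for $\nu^{W,c}$. Hence $\mathrm{rk}\,\nu^{W,c}\ge\min(n,\mathrm{rk}\,\nu+1)$.

Let $W'$ be a second choice. Using an orthogonal basis of $W'$, we find $\vartheta<1$ with $\nu_W\le\vartheta\nu$ on $W'$. It follows that $\nu_W\le\max(\nu_{W'},\vartheta\nu)$ on all of $\kk^n$. By symmetry, $\nu^{W,c}=\nu^{W',c}$ when $c$ is close to $1$.

Choose $W=W(\nu)$ in a Borel way, by enumerating the finite families of vectors. For each $\nu$ and each $s\in\Lambda$, the maps $\nu\mapsto\nu^{W(\nu),1+1/j}$ commute with $s$ at $\nu$ for all large $j$. Applying (R1) $n$ times shows that the space of norms of rank $n$ is reachable.

\emph{Step 2: rounding.} Choose F{\o}lner sets $\Phi_j\subset\Sigma$ and positive numbers $\delta_j\in\Sigma$ that tend to $0$. Let $\nu$ have an orthogonal basis $(e_i)$, chosen in a Borel way, and let $c(i)\in\mathbb R/\Sigma$ be the class of $\log\nu(e_i)$. The set of these classes depends only on $\nu$.

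For each such class $c$, take a representative $a_c=\log\nu(e_i)$, and choose $\lambda_c\in\Phi_j$ uniformly and independently. Define $\theta_c\in[0,\delta_j)$ by $a_c+\theta_c\equiv\lambda_c$ modulo $\delta_j$, and put
$$\nu'\Big(\sum u_ie_i\Big)=\max_i|u_i|\,e^{\theta_{c(i)}}\nu(e_i).$$
Since $\log\nu'(e_i)\in\Sigma$, the norm $\nu'$ lies in the orbit $\GL_n(\kk)/\GL_n(\mathfrak o)$ of the maximum norm. Let $\kappa_j(\nu)$ be its law.

Changing $a_c$ amounts to translating $\Phi_j$, which changes the law of $\theta_c$ by $o(1)$ in $\ell^1$. If $e'_l=\sum g_{il}e_i$ is another orthogonal basis, then $|g_{il}|\nu(e_i)\le\nu(e'_l)$, and the inequality is strict when the two classes differ. The same holds with the bases exchanged. Hence, for large $j$ and the same numbers $\theta_c$, both bases give the same norm $\nu'$.

So $\kappa_j(\nu)$ is independent of all choices up to $o(1)$. It is therefore asymptotically equivariant, and (R1) applies.
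\end{proof}

Let $v=|\cdot|$ be an absolute value on $F$ that is either discrete and non-archimedean, or induced by an embedding in $\mathbb C$. Call a subgroup of ${}^*\Gamma$ \emph{$v$-bounded} if each coefficient $a=(a_m)$ of the characteristic polynomial of each of its elements satisfies $\lim_{\mathcal U}|a_m|\le1$ in the first case, and $\lim_{\mathcal U}|a_m|<\infty$ in the second.

\begin{lem}\label{place}
A finitely generated subgroup $L\subset{}^*\Gamma$ is good if all its $v$-bounded subgroups are good.
\end{lem}

\begin{proof}
Let $F_L\subset{}^*F$ be the field generated by the entries of $L$, and put $O_0=\{a\in F_L:\lim|a_m|<\infty\}$. This is a valuation ring of a finitely generated field. So the subrings of $F_L$ that contain it form a finite chain
$$O_0\subsetneq O_1\subsetneq\dots\subsetneq O_q=F_L.$$
For $j\ge1$, pick $a\in O_j\setminus O_{j-1}$ and put $\ell_m=\max(1,\log|a_m|)$. Then $\lim\ell_m=\infty$ and $O_j=O_0[a]$. With $|b|_j=\lim|b_m|^{1/\ell_m}$ we have
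$$O_j=\{b:|b|_j<\infty\},\qquad O_{j-1}=\{b:|b|_j\le1\}.$$
If $v$ is non-archimedean, we also allow $j=0$ with $\ell_m=1$, and define $O_{-1}$ by the second formula. In each case $|\cdot|_j$ induces a non-archimedean absolute value on the residue field $\kk$ of $O_j$.

We prove by induction on $j$ that a subgroup $\Lambda\subset L$ is good whenever $h\Lambda h^{-1}\subset\GL_n(O_j)$ for some $h\in\GL_n(F_L)$. The case $j=q$ is the lemma. For the smallest ring in the chain, $\Lambda$ is $v$-bounded and hence good.

For the inductive step we may assume that $O_{j-1}\ne O_j$. Let $\Lambda$ act on $\kk^n$ by reducing $h\Lambda h^{-1}$. Every element of $\GL_n(\kk)$ lifts to $\GL_n(O_j)$. So the stabilizers in $\Lambda$ of the points of $\GL_n(\kk)/\GL_n(\mathfrak o)$ are conjugate into $\GL_n(O_{j-1})$, and they are good by induction. By Lemma \ref{norms} and (R2), it remains to show that $\mathcal N$ is reachable.

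Give $F^n$ the maximum norm or the Euclidean norm, according to the type of $v$, and put
$$\rho(g,g')=\log\max\big(\|gg'^{-1}\|,\|g'g^{-1}\|\big)\qquad(g,g'\in\GL_n(F)).$$
Up to bi-Lipschitz equivalence, this pseudometric is pulled back from the extended Bruhat--Tits building of the completion of $F$, or from $\GL_n(\mathbb C)/U(n)$. Both spaces have finite Nagata dimension \cite[Sections 2 and 3]{LS}. That is, there are constants $D$ and $c$ such that, for every $r>0$, the group $\GL_n(F)$ is covered by $D+1$ families, each consisting of $r$-separated sets of diameter at most $cr$.

Use cut-off functions on the $r/4$-neighbourhoods of these sets. Send the $r/2$-neighbourhood of each set to a base point in it, and fix all other points. This gives a partition of unity $w_0,\dots,w_D$ and self-maps $p_0,\dots,p_D$ of $\GL_n(F)$ such that:
\begin{itemize}
\item $w_\alpha$ is $C/r$-Lipschitz, with $C$ depending only on $D$;
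\item $\rho(g,p_\alpha(g))\le(c+1)r$;
\item $p_\alpha(g')=p_\alpha(g)$ if $w_\alpha(g)>0$ and $\rho(g,g')<r/4$.
\end{itemize}

Fix $\tau>0$, and at the $m$-th coordinate use these data with $r=\tau\ell_m$. For $z\in{}^*\Gamma$ and $u\in O_j^n$ define
$$W_\alpha(z)=\lim_{\mathcal U}w_\alpha(h_mz_m),\qquad \nu_\alpha(z)(u)=\lim_{\mathcal U}\|p_\alpha(h_mz_m)(h_mz_m)^{-1}u_m\|^{1/\ell_m}.$$
As functions of $z$ these belong to the ultrapower of $\ell^\infty(\Gamma)$, so they extend continuously to $\Xi$. Each $\nu_\alpha(z)$ is ultrametric and lies within a factor $e^{(c+1)\tau}$ of $\max_i|u_i|_j$. It therefore defines an element of $\mathcal N$.

Let $S\subset\Lambda$ be finite. There is a constant $C_S$ such that, for $s\in S$ and almost all $m$, left multiplication by $h_ms_mh_m^{-1}$ moves every point by at most $C_S\ell_m$ in the pseudometric $\rho$. For $\tau>4C_S$ we obtain, for all $u$,
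$$W_\alpha(z)\big(\nu_\alpha(sz)(u)-(s\nu_\alpha(z))(u)\big)=0,\qquad |W_\alpha(sz)-W_\alpha(z)|\le CC_S/\tau.$$
These relations hold on ${}^*\Gamma$, and hence on $\Xi$ by continuity. So the kernel $\kappa(z)=\sum_\alpha W_\alpha(z)\delta_{\nu_\alpha(z)}$ satisfies
$$\|\kappa(sz)-s\kappa(z)\|_1\le(D+1)CC_S/\tau.$$
Letting $\tau\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
We first show that every countable subgroup of ${}^*\Gamma$ is good. By Noether normalization, after inverting an integer $N$ in characteristic zero, $\mathcal R$ is integral over a subring $\mathcal R_0$ of the form $\mathbb Z[1/N][t_1,\dots,t_d]$ or $\mathbb F_p[t_1,\dots,t_d]$.

On the fraction field of $\mathcal R_0$ consider the absolute value $e^{\deg}$, if $d\ge1$. In characteristic zero, consider also the Gauss norms at the primes dividing $N$, and the absolute value given by one embedding in $\mathbb C$. Let $\mathcal V$ be the finite set of all extensions of these absolute values to $F$.

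Suppose that $a\in\mathcal R$ has absolute value at most $1$ at the non-archimedean members of $\mathcal V$, and at most $C$ at the others. The minimal polynomial of $a$ has coefficients in $\mathcal R_0$. The bounds force these coefficients to lie in $\mathbb F_p$, or to be integers bounded in terms of $C$. So for each $C$ there are only finitely many such $a$.

Apply Lemma \ref{place} to the members of $\mathcal V$ in turn. It then suffices to treat a finitely generated $\Lambda$ that is $v$-bounded for all $v\in\mathcal V$. By the previous paragraph, its characteristic polynomials have coefficients in $F\subset{}^*F$.

Let $\psi=(\psi_m)$ be a surjection onto $\Lambda$ from a free group $\mathbf F$ of finite rank, with $\psi_m:\mathbf F\to\Gamma$. Let $\chi(w)$ be the characteristic polynomial of $\psi(w)$. By Hilbert's basis theorem, for almost all $m$ the matrix $\psi_m(w)$ has characteristic polynomial $\chi(w)$ for all $w$ simultaneously. Put
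$$M=\{w\in\mathbf F:\chi(wu)=\chi(u)\text{ for all }u\in\mathbf F\}.$$
This is the kernel of the action of $\mathbf F$ on the span of the translates of the coefficients of $\chi$. That span is finite-dimensional, since it consists of matrix coefficients of exterior powers. Hence $Q=\mathbf F/M$ is linear, and so it is exact \cite{GHW}.

The subgroup $M$ contains $\ker\psi$, and it contains $\ker\psi_m$ for almost all $m$. Choosing coset representatives, we obtain $\mathbf F$-equivariant maps $\Gamma\to Q$, where $\mathbf F$ acts on $\Gamma$ through $\psi_m$. Compose them with maps $Q\to\Prob(T)$, for finite $T\subset Q$, that witness the exactness of $Q$. This shows that the $\Lambda$-set $Q$ is reachable. Its stabilizers all equal $\psi(M)$, which is unipotent and hence nilpotent. By (R2), $\Lambda$ is good.

Now suppose that the proposition fails for $k$ and $\varepsilon$, and let $S_m$ be a counterexample for $r=m$. The ultraproduct $S$ of the sets $S_m$ is finite and generates a good group. So there are $r$ and a continuous map $\eta:\Xi\to\Prob(S^r)$ whose defect on $S$ is at most $\varepsilon/2$.

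Lift the coordinates of $\eta$ to partitions of unity $(\eta_{t,m})_{t\in S^r}$ on $\Gamma$. For almost all $m$, the map $g\mapsto\sum_t\eta_{t,m}(g)\delta_{t_m}$ takes values in $\Prob(S_m^r)$ and has defect less than $\varepsilon$ on $S_m$. This is a contradiction when $m\ge r$.
\end{proof}

\section{Proof of the main results}

As explained in Section 2.1, we may assume that the action is free. Put $A=\ell^\infty(Y,\KK)$. By Theorem \ref{guo} and Proposition \ref{tools}(1), the map $\Ind^\Gamma$ is bijective if and only if $\Ob_*(G;A)=0$.

\begin{proof}[\bf Proof of Theorem \ref{exact}]
The implication (3)$\Rightarrow$(1) is clear from Sections 1 and 2.1.

Assume (2), and let $X$ be as in (3). For $\gamma\in\Gamma$, the section $y\mapsto\alpha_y(\gamma)$ extends to a compact open bisection of $\II$. By Definition \ref{orbits}(1), these bisections partition $\II$, so $\II=\Gamma\times\beta Y$. Including them in the family that defines $G$, we get $I=\Gamma\times G^{(0)}$.

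The assembly map of $I$ with coefficients in $A$ is thus that of $\Gamma$, acting trivially on $A$. It is bijective because $A$ is a direct summand of $\ell^\infty(\mathbb N,\KK)$. Proposition \ref{quot} now gives (3).

Assume (1). Taking $X=\Gamma$ gives $\Ob_*(\Gamma;\KK)=0$. Next take $X=\Gamma\times Y$, where $Y=\{2^m:m\in\mathbb N\}\subset\mathbb R$. Then $\GG$ is the increasing union of the groupoids $\GG_k=\Gamma\times\HH_k$, where $\HH_k$ consists of the units together with the pair groupoid on the first $k$ points.

Put $B=A\otimes N_G$. The inclusion $B\rtimes_r\II\subset B\rtimes_r\GG_k$ is an equality over the complement of the first $k$ points. Over those points, both algebras are finite sums of matrix algebras over the algebras $B_y\rtimes_r\Gamma$, whose $K$-theory is $\Ob_*(\Gamma;\KK)=0$. So the inclusion is an isomorphism on $K$-theory.

Letting $k\to\infty$, we obtain $\Ob_*(I;A)\cong\Ob_*(G;A)=0$. Since $\II=\Gamma\times\beta Y$, this is (2).
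\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Case (a) follows from Theorem \ref{exact}.

In case (b), every limit group satisfies the Baum--Connes conjecture with coefficients, by Corollary \ref{noeth}. Proposition \ref{fibres}(2) gives $\Ob_*(I;A)=0$, and Proposition \ref{quot} then gives $\Ob_*(G;A)=0$.

In case (c), the group $\Gamma$ is equationally Noetherian, and the orbits have property A uniformly by Proposition \ref{linear}. So (b) applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{inj}]
Combine Theorem \ref{guo} with Proposition \ref{fibres}(1), using Proposition \ref{linear} in the linear case.
\end{proof}

The last example adapts the method of Higson, Lafforgue and Skandalis \cite{HLS}. It shows that one cannot delete the orbit hypothesis from \cite[Theorem 1.1]{DFW}, nor property A from (b), nor finite generation of the ring from (c).

\begin{ex}\label{counter}
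Let $\Gamma=\SL_3(\overline{\mathbb F}_p)=\{\gamma_1,\gamma_2,\dots\}$, which is a locally finite group. The group $\Lambda=\SL_3(\mathbb F_p[t])$ has property (T); fix a finite generating set $S$ of it. Sending $t$ to an element of degree $m$ over $\mathbb F_p$ defines a homomorphism $\varphi_m:\Lambda\to\Gamma$. Each nontrivial element of $\Lambda$ survives for all large $m$.

Give $X=\Gamma\times\mathbb N$ the path metric in which $(g,m)$ is joined
\begin{itemize}
\item to $(g\varphi_m(s),m)$ by an edge of length $1$, for $s\in S$;
\item to $(g\gamma_i,m)$ by an edge of length $m+i$;
\item to $(g,m+1)$ by an edge of length $2^m$.
\end{itemize}
For each $R$, the number of edges of length at most $R$ at a vertex is uniformly bounded. So $X$ is a free $\Gamma$-space, and $Y$ is isometric to $\{2^m\}\subset\mathbb R$. The restriction of $\GG$ to $\partial Y=\beta Y\setminus Y$ is $\Lambda\times\partial Y$.

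The sections $m\mapsto\varphi_m(\lambda)$ represent $\Lambda$ by unitary multipliers of $A\rtimes_r\GG$. Let $P$ be the product of the image of the Kazhdan projection with a constant rank-one projection in $A$. Since $\Lambda$ is infinite, $P$ maps to zero in the reduced crossed product over $\partial Y$.

Suppose that $[P]$ is the image of a class $z\in K_0^{\rm top}(\GG;A)$. The assembly map of the linear group $\Lambda$ is injective for all coefficients \cite{GHW}, so $z$ restricts to zero over $\partial Y$. Assembly factors through the full crossed product, which is an exact functor. Hence $[P]$ comes from the ideal $c_0(Y,\KK)\rtimes_r\GG$.

Compression to the orbits defines a homomorphism
$$A\rtimes_r\GG\longrightarrow\prod_m\big(C_r^*(\Gamma)\otimes\KK\big)\Big/\bigoplus_m\big(C_r^*(\Gamma)\otimes\KK\big)$$
that kills this ideal. So the $m$-th component of $P$ has zero class in $K_0(C_r^*(\Gamma))$ for all large $m$. But its trace is $1/|\varphi_m(\Lambda)|>0$. This contradiction shows that $\Ind^\Gamma$ is not surjective.
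\end{ex}

\end{document}
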